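\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\begin{center}
{\bf\large ORBIT-PRESERVING ENDOMORPHISMS}

{\bf\large OF A FREE GROUP}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Shpilrain and Ivanov that an endomorphism of the free group of rank 2 which maps a nontrivial automorphic orbit into itself is an automorphism. The proof treats all orbits at once. It uses only Nielsen's generators of the automorphism group and Schreier's basis of a subgroup. With Whitehead's cut vertex lemma added, the same plan gives a short proof of Lee's extension of the theorem to every finite rank.
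\end{abstract}

\section{Introduction}

Let $F=F_n$ be the free group with basis $x_1,\dots,x_n$, where $2\le n<\infty$. The members of bases of $F$ are called \emph{primitive}. The \emph{orbit} of $u\in F$ is the set $O(u)=\{\alpha(u):\alpha\in\Aut F\}$, and an endomorphism $\phi$ \emph{preserves} this orbit if $\phi(O(u))\subseteq O(u)$. Every endomorphism preserves $O(1)$, so that orbit has to be left out. Shpilrain \cite{Sh1} asked whether an endomorphism that preserves any other orbit must be an automorphism. In rank 2 the question was answered by Shpilrain \cite[Theorem 1.1]{Sh2} and independently by Ivanov \cite{I}:

\begin{theorem}\label{two}
Let $1\ne u\in F_2$. An endomorphism of $F_2$ that preserves $O(u)$ is an automorphism.
\end{theorem}

The proof in \cite{Sh2} is divided into three cases according to the nature of $u$. It rests on two earlier theorems: the description of primitive elements of $F_2$ by Cohen, Metzler and Zimmermann \cite{CMZ}, and Turner's characterization of test elements by retracts \cite{T}.

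Our proof needs neither theorem and has no cases. First, the endomorphism is injective, since otherwise it would kill an element of the orbit. Second, it takes primitive elements to primitive elements. This is the main simplification, and it comes from reading a shortest word of the orbit in a coset graph (Lemma \ref{short}). Third, the images of three primitive elements show that it is onto.

Two of the ingredients are known statements, for which we give direct proofs. Lemma \ref{short} is a form of Turner's theorem \cite{T} that a monomorphism fixing an element which lies in no proper free factor is an automorphism. Lemma \ref{signs} goes back to Nielsen \cite{N}; see \cite{CMZ,PP} for finer results. The idea of making the endomorphism fix $x_1$ and then testing it on the elements $x_1^mx_2$ is taken from \cite{Sh2}.

\medskip

In higher rank, Ivanov \cite{I} settled the case of the orbit of primitive elements under the assumption that $\phi(F)$ contains two members of a basis. Lee removed this assumption \cite{L1}, by a long case analysis of Whitehead automorphisms, and then answered the question in full \cite{L2}:

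\begin{theorem}\label{all}
Let $1\ne u\in F_n$. An endomorphism of $F_n$ that preserves $O(u)$ is an automorphism.
\end{theorem}

Our three steps prove this as well. The second needs no change, the first needs one more paragraph, and the third is supplied by the following statement.

\begin{proposition}\label{coset}
Let $A=\langle x_1,\dots,x_k\rangle$, where $1\le k<n$, and let $g\in F_n$. If all elements of the coset $Ag$ are primitive, then $x_1,\dots,x_k,g$ is part of a basis of $F_n$.
\end{proposition}

The minimal choice of $g$ in the proof of this proposition is made, for $k=1$, in \cite{L1}, which develops the methods of \cite{I}. The word $x_1^2\cdots x_k^2x_1$ used there is a standard example of a primitivity-blocking word. It appears in \cite{KOOS}, where the cut vertex lemma is also combined with a minimal choice. I have not had access to the texts of \cite{I} and \cite{L2}; the account of \cite{I} given here follows \cite{L1} and \cite{MSY}.

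The proof of Theorem \ref{two} consists of Section 2 and the first proof in Section 3. It uses nothing that comes after that.

\section{Preliminaries}

A \emph{letter} is a generator $x_i$ or its inverse, and $|g|$ is the length of the reduced word for $g$. Maps are composed from right to left. In rank 2 we write $x,y$ for $x_1,x_2$. We quote two textbook facts (see \cite{LS,St}).

\medskip
\noindent{\bf Schreier's basis.} Let $H\le F$. The coset graph of $H$ has the cosets $Hg$ as vertices, and an edge labelled $x_i$ from $Hg$ to $Hgx_i$. A word lies in $H$ exactly when the path that it labels from the vertex $H$ is closed. For any spanning tree, the edges outside the tree correspond to a basis of $H$. An element of $H$ is written in this basis by following its path and recording the edges outside the tree. A loop labelled $x_i$ at the vertex $H$ corresponds to the basis element $x_i$.

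\medskip
\noindent{\bf Nielsen's generators.} The group $\Aut F_2$ is generated by
\[
\sigma:(x,y)\mapsto(x^{-1},y),\qquad \tau:(x,y)\mapsto(y,x),\qquad \lambda:(x,y)\mapsto(x,xy).
\]

We also use two familiar consequences. Two elements of a free group either generate a cyclic subgroup or freely generate a subgroup of rank 2. By Euclid's algorithm, $\Aut F_n$ acts transitively on the \emph{unimodular} vectors of $F_n/F_n'=\Z^n$, that is, those whose coordinates have greatest common divisor 1.

\begin{lemma}\label{short}
Let $u\ne1$ be a shortest element of its orbit in $F_n$, and let $A$ be generated by the $x_i$ that occur in $u$. If $\psi:A\to F_n$ is an injective homomorphism with $\psi(u)=u$, then $\psi(A)=A$.
\end{lemma}

\begin{proof}
The subgroup $H=\psi(A)$ contains $u$, so $u$ labels a closed path at the vertex $H$ of the coset graph. Suppose that some edge of this path has distinct endpoints, and choose a spanning tree containing that edge. In the corresponding basis of $H$, the element $u$ has length less than $|u|$. The isomorphism $\psi^{-1}:H\to A$ fixes $u$, so $u$ has length less than $|u|$ in some basis of $A$ too. Thus an automorphism of $A$ shortens $u$. It extends to an automorphism of $F_n$, contrary to the choice of $u$.

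Hence every edge of the path is a loop at the vertex $H$. The generators of $A$ therefore belong to a basis of $H$. Since $H$ and $A$ have the same finite rank, they form the whole basis.
\end{proof}

\begin{corollary}\label{prim}
An injective endomorphism $\phi$ of $F_n$ that preserves a nontrivial orbit takes primitive elements to primitive elements.
\end{corollary}

\begin{proof}
Take a shortest element $u$ of the orbit, let $A$ be as above, and let $x_i$ occur in $u$. Given a primitive $p$, choose $\alpha\in\Aut F_n$ with $\alpha(x_i)=p$, and then $\beta\in\Aut F_n$ with $\beta\phi\alpha(u)=u$. By Lemma \ref{short}, $\beta\phi\alpha$ restricts to an automorphism of $A$. So $\beta\phi(p)=\beta\phi\alpha(x_i)$ is primitive in $A$, hence in $F_n$, and $\phi(p)$ is primitive.
\end{proof}

\begin{lemma}\label{signs}
A cyclically reduced primitive word $w\in F_2$ does not contain both a letter and its inverse.
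\end{lemma}

\begin{proof}
Let $D=\langle\sigma,\tau\rangle$, a group of eight automorphisms that permute the letters. Its centre is generated by $\iota:(x,y)\mapsto(x^{-1},y^{-1})$, and $D=\{1,\iota\}\cdot\{1,\tau,\sigma,\sigma\tau\}$. Let $\gamma$ be the inner automorphism $g\mapsto xgx^{-1}$. Evaluating on $x$ and $y$, we find
\[
\lambda\iota=\gamma\,\iota\lambda,\qquad
\lambda\sigma\lambda=\sigma,\qquad
\lambda\sigma\tau\lambda=\gamma\,\tau\lambda\tau .
\]
In particular $\lambda^{-1}=\sigma\lambda\sigma$, so $w$ is conjugate to an element
\[
d_0\lambda d_1\lambda\cdots\lambda d_m(x),\qquad d_i\in D.
\]
Take $m$ least possible. By the first identity we may move every $\iota$ into $d_0$, so that $d_i\in\{1,\tau,\sigma,\sigma\tau\}$ for $i>0$. By the other two and the minimality of $m$, we then have $d_i\in\{1,\tau\}$ for $0<i<m$.

Now $d_m(x)$ is a letter, and $\lambda$ and $\tau$ take positive words to positive words. Hence $w$ or $w^{-1}$ is conjugate to $d_0(p)$ with $p$ a positive word. The word $d_0(p)$ does not contain both a letter and its inverse. In particular it is cyclically reduced, so $w$ or $w^{-1}$ is a cyclic permutation of it.
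\end{proof}

\section{Proofs}

\noindent{\bf Proof of Theorem \ref{two}.}
Let $\phi$ preserve $O(u)$. Suppose that $\phi$ is not injective. Then its image is cyclic, so $\phi$ factors through $F_2/F_2'=\Z^2$ and kills some unimodular vector $e$. The image of $u$ in $\Z^2$ is a multiple of a unimodular vector, so some $\alpha\in\Aut F_2$ takes it to a multiple of $e$. Then $\phi(\alpha(u))=1\notin O(u)$, a contradiction.

Thus $\phi$ is injective, and by Corollary \ref{prim} it takes primitive elements to primitive elements. After composing it with an automorphism, we may assume that $\phi(x)=x$. Then $\phi(y)\notin\langle x\rangle$, so $\phi(y)=x^icx^j$ for a reduced word $c$ that begins and ends with $y^{\pm1}$. For every $m$, the element
\[
x^mc=\phi(x^{m-i}yx^{-j})
\]
is primitive. The words $xc$ and $x^{-1}c$ are cyclically reduced, so by Lemma \ref{signs} the word $c$ contains neither $x^{-1}$ nor $x$. Hence $c$ is a power of $y$. As $c$ is primitive too, $c=y^{\pm1}$. So $\phi(x)=x$ and $\phi(y)=x^iy^{\pm1}x^j$ form a basis. \qed

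\bigskip
\noindent{\bf Proof of Theorem \ref{all}.}
The endomorphisms that preserve $O(u)$ form a semigroup $E$ containing $\Aut F$. We claim that each of them is injective on $F/F'=\Z^n$. If not, choose $\psi\in E$ whose image on $\Z^n$ has the least possible rank $\rho<n$. The kernel of $\psi$ on $\Z^n$ contains a unimodular vector. If $\rho>0$, some $\alpha\in\Aut F$ therefore moves a nonzero vector of the image into the kernel, and $\psi\alpha\psi$ has rank less than $\rho$. So $\rho=0$, that is, $\psi(F)\subseteq F'$. Then $\psi^j(u)$ lies in the $j$th derived subgroup $F^{(j)}$. This subgroup is characteristic and $\psi^j(u)\in O(u)$, so $u\in\bigcap_jF^{(j)}=\{1\}$. This contradiction proves the claim.

Let $\phi\in E$. By the claim, the free group $\phi(F)$ has rank $n$, so $\phi$ is injective by the Hopf property. By Corollary \ref{prim}, it takes primitive elements to primitive elements. After composing it with an automorphism, we may assume that it fixes $x_1$.

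Suppose that $\phi$ fixes $x_1,\dots,x_k$, where $k<n$. Then $a\phi(x_{k+1})=\phi(ax_{k+1})$ is primitive for all $a\in\langle x_1,\dots,x_k\rangle$. By Proposition \ref{coset}, proved below, we can compose $\phi$ with an automorphism so that it fixes $x_1,\dots,x_{k+1}$. Continuing in this way we reach the identity, so the original $\phi$ is an automorphism. \qed

\bigskip

For the remaining proof we recall the \emph{Whitehead graph} of a cyclically reduced word $r$. Its vertices are the generators that occur in $r$ and their inverses. It has one edge joining $a$ to $b^{-1}$ for each pair $ab$ of consecutive letters of the cyclic word $r$. There are no loops, and $\deg v=\deg v^{-1}$ is the number of occurrences of $v^{\pm1}$ in $r$.

\medskip
\noindent{\bf Whitehead's cut vertex lemma} (\cite{W}; see \cite{HW} for a short proof). \emph{If $r$ is primitive and involves at least two generators, then its Whitehead graph is disconnected, or becomes so when some vertex is removed.}

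\medskip
\noindent(The lemma is applied here in the subgroup generated by the generators occurring in $r$. A primitive element is primitive in every subgroup that contains it.)

\bigskip
\noindent{\bf Proof of Proposition \ref{coset}.}
Neither the hypothesis nor the conclusion changes if we multiply $g$ on either side by an element of $A$, or apply to $g$ an automorphism that fixes $A$ pointwise. So we may assume that no sequence of these operations shortens $g$. Call $x_1^{\pm1},\dots,x_k^{\pm1}$ the \emph{old} letters. Call any other letter \emph{new} if it or its inverse occurs in $g$. Since $1\notin Ag$, we have $g\notin A$, and by minimality $g$ begins and ends with new letters.

If $v^{\pm1}$ occurs just once in $g$ for some new generator $v$, then $g$ can replace $v$ in the basis, and we are done. Assume that this does not happen. Let $W$ be the Whitehead graph of the cyclically reduced primitive word
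\[
r=x_1^2\cdots x_k^2x_1\cdot g .
\]
The old letters lie on a cycle of $W$ that has no other vertices, and each new letter has degree at least 2. The two edges that come from the two ends of $g$ will be called \emph{junctions}. One joins a new letter to $x_1$, and the other joins a new letter to $x_1^{-1}$. For a set $T$ of vertices, let $c(T)$ be the number of edges with exactly one end in $T$.

Let $S$ be a set of new letters, and $v$ a vertex with $v^{\pm1}\notin S$. The Whitehead automorphism $\theta_{S,v}$ acts on a word by inserting $v$ after each letter in $S$, and $v^{-1}$ before each letter whose inverse is in $S$. It fixes $A$ pointwise. Its effect on $r$ can be read edge by edge:
\begin{itemize}
\item at an edge with both ends in $S$, the two inserted letters cancel;
\item at an edge from $S$ to $v$, the inserted letter cancels a letter $v^{\pm1}$ of $r$;
\item at any other edge leaving $S$, one letter is added.
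\end{itemize}
We draw two conclusions about a nonempty set $T$ of new letters.

\medskip
\noindent{\bf (a)} \emph{If $v\in T$ and $v^{-1}\notin T$, then $c(T)\ge\deg v$.}
Indeed, for $S=T\setminus\{v\}$ the count above gives $|\theta_{S,v}(g)|\le|g|+c(T)-\deg v$, and $g$ cannot be shortened.

\medskip
\noindent{\bf (b)} \emph{In all cases $c(T)\ge2$.}
If $T$ is not closed under inversion, this follows from (a). If it is, then the cyclic word $r$ passes at least twice between a letter in $T$ and a letter outside $T$, and each passage gives an edge leaving $T$.

\medskip
By (b), the graph $W$ is connected. So $W-v$ is disconnected for some vertex $v$. The old letters other than $v$ lie in one component of $W-v$; let $S$ be the vertex set of another. Then $S$ consists of new letters, and all edges leaving $S$ end at $v$. Since $v$ is adjacent to every component, $0<c(S)<\deg v$.

Suppose that $v$ is new. If $v^{-1}\in S$, then $c(S)<\deg v^{-1}$ contradicts (a). If $v^{-1}\notin S$, then $c(S\cup\{v\})=\deg v-c(S)<\deg v$ contradicts (a).

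Suppose that $v$ is old. By (b), at least two edges join $S$ to $v$, and at most one of them is a junction. Hence $\theta_{S,v}$ deletes at least one letter inside $g$. It adds letters only at the two ends of $g$, and these are old, so multiplication by elements of $A$ removes them. We have shortened $g$, which is the final contradiction. \qed

\end{document}
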